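\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\uG}{\underline{G}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uS}{\underline{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\gP}{\mathfrak{P}}
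\newcommand{\e}{\epsilon}

\begin{document}

\title{The Waring Problem for Simple $p$-adic Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the simple group attached to an isotropic simple algebraic group over a $p$-adic field. We prove that $w_1(\Gamma)w_2(\Gamma)w_3(\Gamma)w_4(\Gamma)=\Gamma$ for {\it all} non-trivial words $w_i$, and that three words suffice when the rank is at least two. For split groups, two words were known to be enough. We show that this fails for $\PSL_n(D)$, for every $n\ge 2$ and every non-commutative $p$-adic division algebra $D$. Thus three is the optimal constant in every rank at least two.

The upper bounds come from a theorem on products of conjugacy classes, which also applies to many real Lie groups.
\end{abstract}

\subjclass{Primary 20G25; Secondary 20F70}
\maketitle

\section{Introduction}

A {\it word} $w$, that is, an element of a free group $F_d$, defines a map $\Gamma^d\to\Gamma$ on any group $\Gamma$. We write $w(\Gamma)$ for its image. The Waring problem asks how many such images are needed for their product to be the whole group. Borel \cite{Bo} proved that non-trivial words are dominant on semisimple algebraic groups, so two words suffice over an algebraically closed field. For finite simple groups which are large in terms of the words, three were shown to suffice in \cite{Sh}, and two in \cite{LST1}.

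Over local fields less is known; see the survey \cite{GKP}. The compact groups $\uG(\mathbb{Z}_p)$, with $p$ large in terms of the word, are treated in \cite{AGKS}. For non-compact groups the basic result is due to Hui, Larsen and Shalev \cite{HLS}: in a Chevalley group over $\R$ or over a $p$-adic field, every non-central element is a product of values of any two non-trivial words. Chevalley groups over other infinite fields are studied in \cite{HLS} and \cite{EgG}. The theorem of \cite{HLS} depends on the Gauss decomposition with prescribed semisimple part of Ellers and Gordeev (see \cite{CEG}), and it leaves open the case of non-split groups. This paper treats that case over $p$-adic fields.

Throughout, a {\it $p$-adic field} is a finite extension of $\Q_p$, where $p=2$ is allowed. Let $\uG$ be a connected, almost $K$-simple, isotropic algebraic group over a $p$-adic field $K$, and let $G$ be the subgroup of $\uG(K)$ generated by the unipotent elements. Then $\Gamma=G/Z(G)$ is simple \cite{T1} and depends only on the isogeny class of $\uG$. We call $\Gamma$ a {\it simple $p$-adic group}, and its {\it rank} is the $K$-rank of $\uG$. If $\uG$ is simply connected, then $G=\uG(K)$ \cite[Chapter 7]{PR}. Anisotropic groups have to be excluded, since in them word images can be arbitrarily small \cite[\S2]{GKP}.

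Our main result is the following.

\begin{thmA}
Let $\Gamma$ be a simple $p$-adic group, and let $w_1,\ldots,w_4$ be non-trivial words.
\begin{enumerate}[\rm(i)]
\item We have $w_1(\Gamma)w_2(\Gamma)w_3(\Gamma)w_4(\Gamma)=\Gamma$.
\item If $\Gamma$ has rank at least $2$, then $w_1(\Gamma)w_2(\Gamma)w_3(\Gamma)=\Gamma$.
\end{enumerate}
\end{thmA}

No condition links the words to the group or to the field. The conclusion of (ii) also holds in rank one, except possibly for the following groups, which we call {\it exceptional in rank one}:
\begin{enumerate}[\rm(a)]
\item $\PSL_2(D)$, where $D$ is a division algebra of degree at least $4$;
\item the groups of quaternionic skew-hermitian forms of Witt index $1$ and dimension $4$ or $5$.
\end{enumerate}

As for lower bounds, the theorem of Hui, Larsen and Shalev does not extend to non-split groups, and part (ii) is sharp in every rank at least $2$.

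\begin{thmB}
Let $D$ be a non-commutative central division algebra over a $p$-adic field, and let $\Gamma=\PSL_n(D)$ with $n\ge2$. There is an integer $M\geq 1$ such that $w(\Gamma)^2\ne\Gamma$ for $w=x^M$.
\end{thmB}

The method also works over $\R$, provided the root spaces are small.

\begin{thmC}
Let $\Gamma$ be a connected non-compact simple real Lie group with trivial center, all of whose restricted roots have multiplicity at most $4$. Then $w_1(\Gamma)w_2(\Gamma)w_3(\Gamma)=\Gamma$ for all non-trivial words $w_1,w_2,w_3$.
\end{thmC}

This includes all quasi-split groups and the groups locally isomorphic to $\SL_n(\mathbb H)$ or $\SO^*(2n)$.

We deduce the upper bounds from a statement which does not mention words.

\begin{defn}
A conjugacy class is {\it hyperbolic} if it contains an element $a$ which lies in two opposite minimal parabolic $K$-subgroups and fixes no non-zero vector in the Lie algebras of their unipotent radicals.
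\end{defn}

\begin{thmD}
In a simple $p$-adic group $\Gamma$, the product of any four hyperbolic classes contains $\Gamma\smallsetminus\{1\}$. Three classes suffice unless $\Gamma$ is exceptional in rank one. Three classes also suffice for the groups of Theorem C.
\end{thmD}

Bounds independent of the word are obtained in \cite{HLS} and, for finite groups, in \cite{LST2} by transporting word values from subgroups of type $\SL_2$ and then multiplying conjugacy classes. We do the same. Products of classes lead to products of opposite unipotent subgroups, which for Chevalley groups are usually reduced to rank one by Tavgen's method \cite{Ta}. Our reduction counts the walls crossed by a gallery in the Weyl group. It allows two different rank one subgroups to cooperate, and this is why the exceptions disappear in higher rank.

We do not settle two points. For the groups which are exceptional in rank one, we do not decide whether three words suffice. For real groups with large root multiplicities, such as $\SO(n,1)$, we obtain no absolute bound.

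\section{Preliminaries}

Let $K$ be $\R$ or a $p$-adic field, and let $\uG$ be a connected, almost $K$-simple, isotropic $K$-group. Fix a maximal split torus $\uS$ and a set of simple roots in the relative root system. This root system is irreducible. Its Weyl group is denoted $W$, and the longest element of $W$ is $\omega_0$. A {\it root} will always be a non-divisible root. The group $U_\alpha$ consists of the $K$-points of the root group of $\alpha$, which includes that of $2\alpha$ when it is present.

Let $U$ and $U^-$ be generated by the positive and the negative root groups, so that $G=\langle U,U^-\rangle$. Let $N$ and $L$ be the normalizer and the centralizer of $\uS$ in $G$. Set
$$G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle,\qquad L_\alpha=L\cap G_\alpha,$$
and let $N_\alpha$ be the set of elements of $N\cap G_\alpha$ which induce the reflection $s_\alpha$. It is a coset of $L_\alpha$. We use the following standard facts; see \cite[\S\S5, 7]{BT} and \cite[\S6.1]{BrT}.

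\begin{enumerate}[\rm(R1)]
\item We have $N/L=W$, and $G$ is the disjoint union of the sets $UnU$, $n\in N$. If the lengths of the images of $n$ and $n'$ in $W$ add, then $UnU\cdot Un'U=Unn'U$.
\item For $1\ne u\in U_\alpha$, the set $U_{-\alpha}uU_{-\alpha}$ contains a unique element $m(u)$ of $N$, and $m(u)\in N_\alpha$. The set
$$B_\alpha=\{m(u)\mid 1\neq u\in U_\alpha\}$$
satisfies $B_\alpha=B_\alpha^{-1}=B_{-\alpha}$, and $nB_\alpha n^{-1}=B_{n(\alpha)}$ for $n\in N$.
\item There is a connected split reductive $K$-subgroup $\uH$ of $\uG$ with maximal torus $\uS$, whose root system consists of the non-multipliable relative roots.
\end{enumerate}
As $L$ normalizes $G_\alpha$, we also have
\begin{equation}\label{comm}
n\ell n^{-1}\in L_\alpha\ell\qquad(n\in N_\alpha,\ \ell\in L).
\end{equation}

\begin{lem}\label{gen}
The group $L$ is generated by the $L_\alpha$ with $\alpha$ simple.
\end{lem}

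\begin{proof}
Let $L_0$ and $N_0$ be generated by the $L_\alpha$ and the $N_\alpha$ respectively, with $\alpha$ simple. By the multiplication rules for Bruhat cells, $UN_0U$ is a subgroup. It contains $U$ and $U^-$, so $N_0=N$ by (R1). By \eqref{comm}, $L_0$ is normal in $N$. The quotient $N/L_0$ is generated by the images of the cosets $N_\alpha$, which are involutions. They satisfy the braid relations, since they can be represented by the standard lifts of the simple reflections in $\uH$. Hence $|N/L_0|\le|W|$, and $L_0=L$.
\end{proof}

The next lemma is essentially contained in \cite{HLS}.

\begin{lem}\label{values}
If $w$ is a non-trivial word, then $w(G)$ contains a hyperbolic class.
\end{lem}

\begin{proof}
Substitute for each letter of $w$ a product of an upper, a lower and an upper unitriangular $2\times2$ matrix, with independent variable entries. By Borel's theorem, the trace of the result is a non-constant polynomial, so it takes arbitrarily large values over $K$. A matrix in $\SL_2(K)$ whose trace has absolute value greater than $2$ is conjugate to $\mathrm{diag}(t,t^{-1})$ with $t\in K$ and $|t|\neq1$. Hence $w(\SL_2(K))$ contains such a diagonal matrix.

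Let $a$ be its image under a principal homomorphism $\SL_2\to\uH$. Then $a\in w(G)\cap\uS(K)$, and the eigenvalues of $a$ on the root spaces are non-zero powers of $t$.
\end{proof}

Since $1$ is a value of every word, Theorems A and C follow from Theorem D and Lemma~\ref{values}.

For each $\omega\in W$, fix a reduced expression $\omega=s_{\alpha_1}\cdots s_{\alpha_l}$, and set
$$B_\omega=B_{\alpha_1}\cdots B_{\alpha_l},\qquad B=B_{\omega_0}.$$
We say that $\omega$ has {\it full support} if every simple root occurs among the $\alpha_i$.

\begin{prop}\label{criterion}
Let $k\in\{3,4\}$. Suppose that, for every $\omega$ of full support, the set $B_\omega B^{2k-4}$ is stable under left multiplication by $L$. Then the product of any $k$ hyperbolic classes $C_1,\ldots,C_k$ of $G$ contains $G\smallsetminus Z(G)$.
\end{prop}

\begin{proof}
Choose $a_i\in C_i\cap L$ with no non-zero fixed vector in the Lie algebras of $U$ and $U^-$. Induction along the lower central series of these groups shows that $C_i$ contains $Ua_i$ and $U^-a_i$. Put $\Omega=UU^-U$, a set which is normalized by $L$. As $C_i$ is a normal subset, $C_iU=UC_iU\supseteq\Omega a_i$. Therefore
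\begin{equation}\label{classes}
C_1\cdots C_k\supseteq (C_1U)\cdots(C_{k-1}U)a_k\supseteq\Omega^{k-1}a_1\cdots a_k.
\end{equation}

Let $\omega=s_{\alpha_1}\cdots s_{\alpha_l}$ and $b_i\in B_{\alpha_i}$. By (R2) there are $u_i\in U_{-\alpha_i}\cap Ub_iU$, and by (R1), $u_1\cdots u_l\in Ub_1\cdots b_lU$. Thus $B_\omega\subseteq\Omega$. If $n,n'\in N$ both map to $\omega_0$, then $nn'\in L$, and so
$$UnUn'U=UU^-nn'U=\Omega nn'\supseteq UB_\omega nn'U.$$
Taking $n,n'\in B$, we get $\Omega^2\supseteq UB_\omega B^2U$ for all $\omega$. In particular $B^3\subseteq\Omega^2$. Taking $n\in B^3$ and $n'\in B$, we then get $\Omega^3\supseteq UB_\omega B^4U$. By the hypothesis and \eqref{classes}, $C_1\cdots C_k$ contains the whole Bruhat cell of each $\omega$ of full support.

Suppose that no conjugate of $g\in G$ lies in such a cell. Then the class of $g$ is contained in the finite union of the proper standard parabolic subgroups. As $G$ is Zariski dense in $\uG$, the closure of this class is irreducible, so it lies in one of them. It therefore generates a proper normal $K$-subgroup of $\uG$, and $g$ is central.
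\end{proof}

We end this section with some facts on a central division algebra $D$ of degree $d$ over $K$. Let $\SL_1(D)$ be the group of elements of reduced norm $1$, and let $\Com$ be the set of commutators in $D^\times$. This set is closed under conjugation and inversion. Part (ii) below is classical; compare \cite[\S1.4]{PR}.

\begin{lem}\label{division}
\begin{enumerate}[\rm(i)]
\item If $d\le3$, then $\Com=\SL_1(D)$.
\item If $K$ is $p$-adic, then $\Com\cdot\Com=\SL_1(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\in\SL_1(D)$.

(i) By the Skolem--Noether theorem, it suffices to find $x\ne0$ such that $sx$ and $x$ have the same reduced characteristic polynomial. The constant terms always agree. For $d=2$ this leaves one linear equation in $4$ variables. For $d=3$ the field $K$ is $p$-adic, and we have one linear and one quadratic homogeneous equation in $9$ variables. These have a non-zero solution, as quadratic forms in at least $5$ variables over $K$ are isotropic.

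(ii) Let $\F_q\subseteq\F_{q^d}$ be the residue fields of $K$ and $D$. The residue of $s$ lies in the group of elements of norm $1$, which is cyclic of order $(q^d-1)/(q-1)$. A generator of this group lies in no proper subfield of $\F_{q^d}$ containing $\F_q$. Choose a root of unity $s_2$ of norm $1$ in an unramified maximal subfield of $D$, such that the residue of $s_1=ss_2^{-1}$ is such a generator. Then $K(s_1)$ is also an unramified maximal subfield. Unramified extensions are cyclic, so $s_1,s_2\in\Com$ by Hilbert's Theorem 90 and the Skolem--Noether theorem.
\end{proof}

\section{Groups of rank one}

For odd $r$ we have $B_\alpha^r\subseteq N_\alpha$, and we now ask when equality holds. We call $\alpha$, or the group $G_\alpha$, {\it good} if $B_\alpha^3=N_\alpha$. This property passes to central quotients, so it can be checked in the simply connected cover.

\begin{prop}\label{SL2}
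Let $G_\alpha=\SL_2(D)$. Then
\begin{equation}\label{cube}
B_\alpha^3=\left\{\begin{pmatrix}0&p\\-r&0\end{pmatrix}\ \middle|\ pr\in\Com\right\}.
\end{equation}
If $D$ has degree at most $3$, then $G_\alpha$ is good. In all cases $B_\alpha^5=N_\alpha$.
\end{prop}

\begin{proof}
The set $N_\alpha$ consists of the matrices as in \eqref{cube} with $\Nrd(pr)=1$. The set $B_\alpha$ consists of the matrices $m_x=\left(\begin{smallmatrix}0&-x^{-1}\\x&0\end{smallmatrix}\right)$, $x\in D^\times$. For $m_xm_ym_z$ we have $p=x^{-1}yz^{-1}$ and $r=xy^{-1}z$. Regard $x,z,p$ as the free parameters. Then
$$pr=pxz^{-1}p^{-1}x^{-1}z=aba^{-1}b^{-1},\qquad a=px,\quad b=z^{-1}p^{-1}.$$
This proves \eqref{cube}, and the second claim follows from Lemma~\ref{division}(i).

The set $B_\alpha^2$ consists of the matrices $\mathrm{diag}(a,b)$ with $b^{-1}$ conjugate to $a$. Multiplying an element of $N_\alpha$ on the right by the inverse of such a matrix replaces $pr$ by $pr\cdot(r^{-1}b^{-1}r)a^{-1}$. The last factor is an arbitrary commutator, so by Lemma~\ref{division} we can arrange that the product is in $\Com$.
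\end{proof}

For the remaining groups, let $D$ be a quadratic extension of $K$ or a quaternion division algebra over $K$, with its standard involution. Let $h$ be an $\e$-hermitian form, $\e=\pm1$, on the right $D$-space
$$V=eD\oplus V_0\oplus fD.$$
Here $h$ is linear in the second variable, $e$ and $f$ are isotropic with $h(e,f)=1$, and their orthogonal complement $V_0$ is anisotropic.

The elements of $U_\alpha$ correspond to the pairs $(v,x)\in V_0\times D$ with
\begin{equation}\label{pair}
\e x+\bar x+h(v,v)=0.
\end{equation}
Such an element fixes $e$, sends $z\in V_0$ to $z-\e eh(v,z)$, and sends $f$ to $f+v+ex$. If it is non-trivial, then $x\ne0$ because $V_0$ is anisotropic. The elements of $U_{-\alpha}$ act trivially on $fD$, on $f^\perp/fD$ and on $V/f^\perp$. It follows that the corresponding element $m(v,x)$ of $B_\alpha$ is
\begin{equation}\label{m}
f\mapsto ex,\qquad e\mapsto\e f\bar x^{-1},\qquad z\mapsto z+\e vx^{-1}h(v,z)\quad(z\in V_0).
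\end{equation}
For $a\in D^\times$, let $[a]$ be the isometry which is trivial on $V_0$ and sends $e$ to $ea$ and $f$ to $f\bar a^{-1}$. The next lemma is the usual Cartan--Dieudonn\'e argument.

\begin{lem}\label{CD}
If $r\ge\dim V_0$, then every isometry $\sigma$ of $V_0$ is the restriction of an element of $B_\alpha^r$.
\end{lem}

\begin{proof}
Suppose that $v=\sigma z-z\ne0$, and put $x=\e h(v,z)$. The equation $h(z+v,z+v)=h(z,z)$ is precisely \eqref{pair}, and $m(v,x)$ sends $z$ to $\sigma z$. So $m(v,x)^{-1}\sigma$ fixes $z$, and we apply induction to the orthogonal complement of $z$ in $V_0$. Extra factors can be taken of the form $m(0,x)$, which is trivial on $V_0$.
\end{proof}

\begin{prop}\label{herm}
Let $\e=1$. The group $G_\alpha=\SU(V,h)$ is good if $D$ is a field and $\dim V_0\le2$, or if $D$ is a quaternion algebra and $\dim V_0\le1$.
\end{prop}

\begin{proof}
Let $n\in N_\alpha$. In the first case, Lemma~\ref{CD} gives $b\in B_\alpha^2$ such that $b^{-1}n$ is trivial on $V_0$. Then $b^{-1}n$ sends $f$ to $ex$ and $e$ to $f\bar x^{-1}$ for some $x$. Its determinant $-x/\bar x$ equals $1$, so $b^{-1}n=m(0,x)$.

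In the second case, the lemma gives $b\in B_\alpha$ with $b^{-1}n=[a]$ for some $a$. Choose a pure quaternion $y\ne0$ such that $x=a\bar y$ is pure; this is one linear condition on $y$. Then $[a]=m(0,x)m(0,y)$.
\end{proof}

\begin{prop}\label{skew}
Let $K$ be $p$-adic, $D$ a quaternion algebra, $\e=-1$ and $1\le\dim V_0\le3$. Regard $G_\alpha$ as a group of isometries of $V$.
\begin{enumerate}[\rm(i)]
\item Every element of $N_\alpha$ has the form $[s]b$ with $s\in\SL_1(D)$ and $b\in B_\alpha^3$.
\item If $\dim V_0\ge2$, then $B_\alpha^5=N_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n\in N_\alpha$. By Lemma~\ref{CD}, $n=[a]b_1b_2b_3$ with $b_i\in B_\alpha$. The spinor norm \cite[\S13]{KMRT} is trivial on unipotent elements, and it takes the value $\Nrd(a)K^{\times2}$ on $[a]$. Hence $\Nrd(a)$ is a square, and $a=cs$ with $c\in K^\times$ and $s\in\SL_1(D)$.

If $(v,x)$ satisfies \eqref{pair}, then so does $(vt,\bar txt)$ for $t\in D^\times$, and \eqref{m} gives
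\begin{equation}\label{scale}
m(vt,\bar txt)=[\Nrd(t)\,t^{-1}xtx^{-1}]\;m(v,x).
\end{equation}
The reduced norm is surjective, so we may apply this to $b_1$ with $\Nrd(t)=c$. This proves (i).

For (ii), we first show that the fields $K(h(v,v))$, $0\neq v\in V_0$, are not all isomorphic. Let $v_1,v_2$ be orthogonal, put $y_i=h(v_i,v_i)$, and suppose that $K(y_1)\cong K(y_2)$. The $y_i$ are pure, so $-y_2=c't^{-1}y_1t$ for some $c'\in K^\times$ and $t\in D^\times$. Let $j\ne0$ be a pure quaternion which anticommutes with $y_1$. For $u\in K(y_1)^\times$, the value of $h$ on $v_1ut$ is $\Nrd(ut)\,t^{-1}y_1t$, and its value on $v_1ujt$ is $j^2\Nrd(ut)\,t^{-1}y_1t$. The norms from $K(y_1)$ have index $2$ in $K^\times$, and $j^2$ is not a norm. So one of these values equals $-y_2$ for a suitable $u$. This contradicts the anisotropy of $V_0$.

Now write $b_1=m(v',x')$, and let $E_1$ be a quadratic subfield of $D$ containing $x'$. By \eqref{scale}, $[c_1]b_1\in B_\alpha$ for all $c_1\in\Nrd(E_1^\times)$. Choose $v$ such that $E=K(h(v,v))$ is not isomorphic to $E_1$. The solutions $x$ of \eqref{pair} form the line $K+\frac12h(v,v)$.

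We can choose $x$ on this line with $\Trd(sx)=\Trd(x)$. Indeed, this is automatic if $s=1$, and otherwise $\Trd(s)\neq2$. Then $sx=t^{-1}xt$ for some $t$, and $t$ may be replaced by any element of $E^\times t$. By \eqref{scale},
$$[c_2s]\in B_\alpha^2\qquad\text{for all }c_2\in\Nrd(E^\times)\Nrd(t).$$
By local class field theory, $\Nrd(E^\times)$ and $\Nrd(E_1^\times)$ are distinct subgroups of index $2$ in $K^\times$. So we can arrange that $c=c_1c_2$, and then
$$n=[c_2s]\cdot[c_1]b_1\cdot b_2b_3\in B_\alpha^5.\qedhere$$
\end{proof}

\section{Groups of arbitrary rank}

To a sequence $\alpha_1,\ldots,\alpha_l$ of simple roots we attach the set $X=B_{\alpha_1}\cdots B_{\alpha_l}$ and the roots
$$\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}(\alpha_j).$$
An index $j$ is a {\it crossing} of a root $\beta$ if $\beta_j=\pm\beta$.

\begin{lem}\label{delete}
Suppose that $r$ crossings of $\beta$ are deleted from the sequence, and let $X'$ be the set attached to what remains. Then $X=B_\beta^rX'$. Each surviving root $\beta_i$ is either unchanged or replaced by $s_\beta(\beta_i)$.
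\end{lem}

\begin{proof}
Let $j$ be a crossing of $\beta$, and let $b_i\in B_{\alpha_i}$. By (R2),
$$b_1\cdots b_{j-1}B_{\alpha_j}=B_\beta\,b_1\cdots b_{j-1}.$$
Deleting $\alpha_j$ leaves $\beta_i$ unchanged for $i<j$ and applies $s_\beta$ to it for $i>j$. In particular, the other crossings of $\beta$ remain crossings of $\beta$. The lemma follows by induction on $r$.
\end{proof}

\begin{lem}\label{support}
Let $\omega=s_{\alpha_1}\cdots s_{\alpha_l}$ have full support, and let $I=\{\beta_1,\ldots,\beta_l\}$.
\begin{enumerate}[\rm(i)]
\item The groups $L_\beta$, $\beta\in I$, generate $L$.
\item If the rank is at least $2$, then for each $\beta\in I$ there is $\beta'\in I$ which is neither proportional nor orthogonal to $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $L_j=L_{\alpha_1}\cdots L_{\alpha_j}$, a normal subgroup of $L$. By \eqref{comm}, the elements of $B_{\alpha_1},\ldots,B_{\alpha_{j-1}}$ normalize $L_{j-1}$ and act trivially on $L/L_{j-1}$. A product of such elements conjugates $L_{\alpha_j}$ to $L_{\beta_j}$, so $L_j=L_{j-1}L_{\beta_j}$. Now use induction and Lemma~\ref{gen}.

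(ii) The reflections $s_{\beta_j}$ generate the same group as the $s_{\alpha_j}$, namely $W$. If there were no such $\beta'$, the line spanned by $\beta$ would be $W$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\omega$ have full support, let $I$ be as in Lemma~\ref{support}, and put $X=B_\omega B^2$. This set is attached to the concatenation of reduced expressions for $\omega$, $\omega_0$ and $\omega_0$. Each of the last two contributes exactly one crossing of every root. So every root has at least two crossings, and the roots in $I$ have three.

By Proposition~\ref{criterion} and Lemma~\ref{support}(i), three classes suffice provided that
\begin{equation}\label{goal}
L_\beta X=X\qquad\text{for all }\beta\in I.
\end{equation}
If $\beta$ is good, then Lemma~\ref{delete} gives $X=B_\beta^3X'=N_\beta X'$, so \eqref{goal} holds for $\beta$.

For the groups of Theorem C, each $G_\beta$ is a central quotient of one of
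$$\SL_2(\R),\ \SL_2(\mathbb C),\ \SL_2(\mathbb H),\ \SU(2,1),\ \SU(3,1),\ \Sp(1,1),\ \Sp(2,1).$$
All of these are good by Propositions~\ref{SL2} and \ref{herm}.

Now let $K$ be $p$-adic. Undoing a restriction of scalars, we may assume that $\uG$ is absolutely almost simple. We go through Tits's classification \cite{T2}, describing the groups $G_\beta$ up to their centers. The cases below include all the isotropic forms.

\medskip\noindent{\bf Case} $\uG$ quasi-split. Each $G_\beta$ is $\SL_2$ or a quasi-split $\SU_3$ over a finite extension of $K$, and is therefore good.

\medskip\noindent{\bf Case} of a hermitian form over a quadratic extension $E$. The anisotropic kernel has dimension at most $2$. Each $G_\beta$ is either $\SL_2(E)$ or one of the groups of Proposition~\ref{herm}.

\medskip\noindent{\bf Case} of a hermitian form over a quaternion algebra $D$. The anisotropic kernel has dimension at most $1$. Each $G_\beta$ is either $\SL_2(D)$ or one of the groups of Proposition~\ref{herm}.

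\medskip\noindent{\bf Case} of a quadratic form. If $\uG$ is not quasi-split, the anisotropic kernel has dimension $3$ or $4$. For a long root, $G_\beta$ is $\SL_2(K)$. For a short root, it is the spin group of a form of Witt index $1$ and dimension $5$ or $6$. This is, respectively, the group of a hyperbolic hermitian plane over the quaternion algebra $D$, or $\SL_2(D)$. All these groups are good.

\medskip\noindent{\bf Case} of exceptional type. The only forms which are not quasi-split are the inner form of $E_6$ of rank $2$ and the form of $E_7$ of rank $4$. Their Tits indices show that each $G_\beta$ is $\SL_2(K)$ or $\SL_2(D)$, where $D$ has degree $3$ or $2$ respectively. These are good.

\medskip\noindent{\bf Case} $G=\SL_n(D)$. Let $n=2$. If $D$ has degree at most $3$, the root is good. Otherwise $B_\omega B^4=N_\alpha$ by Proposition~\ref{SL2}, and Proposition~\ref{criterion} applies with $k=4$.

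Let $n\ge3$ and $\beta\in I$, and choose $\beta'$ as in Lemma~\ref{support}(ii). The roots $\beta'$ and $s_\beta(\beta')$ have at least five crossings between them. By Lemma~\ref{delete}, this remains true after the three crossings of $\beta$ are deleted. One of the two, say $\gamma$, then has at least three crossings in the shorter sequence. Hence
$$X=B_\beta^3B_\gamma^3X''$$
for some set $X''$.

After renumbering the coordinates, $s_\beta=(1\,2)$ and $s_\gamma=(2\,3)$. By \eqref{cube}, $B_\beta^3B_\gamma^3$ consists of the matrices
$$\begin{pmatrix}0&0&pp'\\-r&0&0\\0&-r'&0\end{pmatrix},\qquad pr\in\Com,\quad p'r'\in\Com,$$
in the corresponding $\SL_3(D)$. For given $r$ and $r'$, the entry $pp'$ ranges over $\Com r^{-1}\Com r'^{-1}$. By Lemma~\ref{division}(ii), this is a full coset of $\SL_1(D)$. So $B_\beta^3B_\gamma^3$ contains every monomial matrix of this shape in $\SL_3(D)$. It is therefore stable under $L_\beta$, and \eqref{goal} follows.

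\medskip\noindent{\bf Case} of a skew-hermitian form of dimension at least $4$ over a quaternion algebra $D$. We choose $\uG$ in its isogeny class so that $G$ is a group of isometries. The anisotropic kernel $V_0$ has dimension at most $3$. If the rank is $1$, then $\dim V_0\ge2$. By Proposition~\ref{skew}(ii), Proposition~\ref{criterion} then applies with $k=4$.

Suppose that the rank is at least $2$. The roots $\pm\varepsilon_i\pm\varepsilon_j$ give $\SL_2(D)$ and are good. If $V_0=0$, the other roots give $\SL_2(K)$. Otherwise, it remains to consider $\beta=\pm\varepsilon_i\in I$. The group $G_\beta$ is the group of Proposition~\ref{skew}, acting on the sum of $V_0$ and the $i$th hyperbolic plane.

By Lemma~\ref{support}(ii), $I$ contains a root $\beta'=\pm\varepsilon_i\pm\varepsilon_j$. This root is good, so $L_{\beta'}X=X$. The group $L_{\beta'}$ contains $[s]$, acting on the $i$th hyperbolic plane, for every $s\in\SL_1(D)$. Writing $X=B_\beta^3X'$, we conclude from Proposition~\ref{skew}(i) that $X=N_\beta X'$. This gives \eqref{goal}.
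\end{proof}

\section{Two words do not suffice}

Let $D$ be a central division algebra of degree $d\ge2$ over a $p$-adic field $K$. Let $\gP$ be the maximal ideal of its valuation ring, and let $\F_q\subset\F_{q^d}$ be the residue fields. Then $\Lambda=K^\times(1+\gP)$ is a subgroup of $D^\times$. Call an element of $\bar K$ {\it nearly rational} if it has the form $c(1+t)$ with $c\in K^\times$ and $|t|<1$. In what follows, $T$ is a central indeterminate.

\begin{lem}\label{const}
Let $F\in D[T]$ be monic. Suppose that $FD[T]$ contains a non-zero polynomial in $K[T]$ whose roots are all nearly rational. Then $F(0)\in\Lambda$.
\end{lem}

\begin{proof}
Write $F=F_1\cdots F_r$ with the $F_i$ monic and irreducible. The simple modules $D[T]/F_iD[T]$ are subquotients of $D[T]/FD[T]$, and $F(0)=F_1(0)\cdots F_r(0)$. So we may assume that $F$ is irreducible.

By Schur's lemma, the minimal polynomial $\mu\in K[T]$ of $T$ on $D[T]/FD[T]$ is then irreducible. Its roots are Galois conjugate, so they have the form $c(1+t)$ with one and the same $c$. Rescaling $T$, we may assume that $c=1$. Then $\mu$ has integral coefficients and reduces to a power of $T-1$.

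Write $\mu=FF'$. The Gauss norm on $D[T]$ is multiplicative, and $F$ and $F'$ are monic, so both have integral coefficients. Reducing to $\F_{q^d}[T]$, we see that $F$ becomes a power of $T-1$. Hence $F(0)\in\pm1+\gP$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The roots of the reduced characteristic polynomials of the elements of $\GL_n(D)$ have degree at most $nd$ over $K$. They therefore lie in a single finite extension $K'$ of $K$. The nearly rational elements of $K'$ form a subgroup of finite index $M$ in $K'^\times$. So all eigenvalues of an $M$th power in $\GL_n(D)$ are nearly rational.

As in the proof of Lemma~\ref{division}, there is $s\in\SL_1(D)$ whose residue is not in $\F_q$. In particular, $s\notin\Lambda$. Let $g=\mathrm{diag}(s,1,\ldots,1)$ act on the right $D$-space $D^n$, and let $e$ be the first basis vector. Suppose that the image of $g$ in $\Gamma$ is a product of two $M$th powers. The center of $\SL_n(D)$ consists of scalars in $K^\times$, so
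$$A'=gA$$
for some $A,A'\in\SL_n(D)$, both with nearly rational eigenvalues.

Let $m$ be maximal such that $e,Ae,\ldots,A^{m-1}e$ are independent over $D$. The image of $A'-A$ is $eD$. So, by induction, $A'^je-A^je$ lies in the span of $e,\ldots,A^{j-1}e$. It follows that $m$ has the same meaning for $A'$, and we can write
$$A^me=\sum_{i<m}A^ie\,c_i,\qquad A'^me=\sum_{i<m}A'^ie\,c'_i\qquad(c_i,c_i'\in D).$$
If $T$ acts as $A$, then the annihilator of $e$ in $D[T]$ is the right ideal generated by $T^m-\sum T^ic_i$. It contains the reduced characteristic polynomial of $A$. Hence $c_0\in\Lambda$ by Lemma~\ref{const}, and likewise $c_0'\in\Lambda$.

Let $H$ be the span of $e,\ldots,A^{m-2}e$. Applying $A^{-1}$ and $A'^{-1}$ to the two relations, we obtain
$$A^{-1}e\,c_0\equiv A^{m-1}e\equiv A'^{m-1}e\equiv A'^{-1}e\,c'_0\pmod H,$$
and these vectors are not in $H$. On the other hand, $A'^{-1}e=A^{-1}g^{-1}e=A^{-1}e\,s^{-1}$. Therefore $s=c'_0c_0^{-1}\in\Lambda$, a contradiction.
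\end{proof}

\end{document}
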